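\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\eprf}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cube}{\{0,1\}^n}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The best bound on $\ell_q$ norms of noisy functions\\ in terms of conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonnegative function of mean $1$ on $\cube$, and let $f_\e$ be its image under the noise operator. Samorodnitsky's inequality bounds $\ln\|f_\e\|_q$ by the average of $\ln\|\E(f|T)\|_q$ over random sets $T$ of a suitable density $\la=\la(q,\e)$. We find the best possible bound on $\ln\|f_\e\|_q$ in terms of the average of $\ln\|\E(f|T)\|_p$, for every density $\la$, every noise level, and all $1\le p\le q\le\infty$. The bound is a concave function, obtained from an explicit planar curve. It holds in every dimension, and it is asymptotically attained at each value of its argument. The result extends to every discrete memoryless channel.

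As applications, we obtain the optimal dimension-free constant in Samorodnitsky's inequality for every $\la$, a sharp common generalization of this inequality and the hypercontractive inequality, and bounds on the dual distance distribution of nonlinear codes.
\end{abstract}

\section{Introduction}

This paper asks how large the $\ell_q$ norm of a noisy function on the boolean cube can be, given the typical size of its marginals on a random set of coordinates.

Fix $0\le\e\le1/2$ and put $\rho=1-2\e$. For $f:\cube\to\mathbb R$, let $f_\e(x)$ be the mean of $f$ at a point obtained from $x$ by flipping each bit independently with probability $\e$. Norms and expectations refer to the uniform measure. The classical estimate for $f_\e$ is the hypercontractive inequality \cite{Bonami,Gross,Beckner},
\begin{equation}\label{hyper}
\|f_\e\|_q~\le~\|f\|_{1+(q-1)\rho^2}.
\end{equation}

An estimate of a different kind is due to Samorodnitsky \cite{Sam19}. We write $T\sim\la$ for a random subset of $[n]$ which contains each index independently with probability $\la$, and $\E(f|T)$ for the average of $f$ over the coordinates outside $T$. The main theorem of \cite{Sam19} says that for $f\ge0$ and $q>1$,
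\begin{equation}\label{sam}
\ln\|f_\e\|_q~\le~\E_{T\sim\la}\ln\|\E(f|T)\|_q,
\end{equation}
where $\la=\rho^{r(q)}$ for an explicit exponent $r(q)$. This inequality has been used to pass from erasures to errors in decoding \cite{HSS}.

Later work reduced the value of $\la$. For $q\ge2$ the least value for which (\ref{sam}) holds is
\begin{equation}\label{lq}
\la(q,\e)~=~1+\frac1{q-1}\log_2\big(\e^q+(1-\e)^q\big).
\end{equation}
This was shown by Samorodnitsky \cite{Sam20} for integer $q$, and by Abawonse, H\k{a}z{\l}a and O'Donnell \cite{AHO} for real $q$; the latter paper also treats larger alphabets. Vandenbroucque, Esposito and Gastpar \cite{VEG} proved (\ref{sam}) for every $q>1$ and every channel, with $\la$ equal to the one-letter R\'enyi contraction coefficient, which is again the least possible value.

These results locate the threshold in $\la$ at which (\ref{sam}) starts to hold. They do not say what the best bound is for a given $\la$. Sharp nonlinear bounds are known in two situations. For entropy, the limiting case $q\to1$, there is Mrs.\ Gerber's lemma \cite{WZ} and its strengthening with $\la=\rho^2$ in \cite{Sam16}. For $\la=1$, where no coordinates are averaged out, there are nonlinear forms of (\ref{hyper}) \cite{PS,KS,Yu}. The closest of these to our work is the tight bound of Levhari and Samorodnitsky \cite{LS} on $\|f_\e\|_2$ in terms of $\|f\|_p$ and $\|f\|_1$.

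We determine the best bound for all $\la$, $\e$ and $q$, and we allow any norm $\ell_p$ with $p\le q$ on the right hand side. For $x,y\in[0,1]$ let
\[
F_p(y)=\frac1p\ln\frac{(1+y)^p+(1-y)^p}2,\qquad
D(x\|y)=\frac{1+x}2\ln\frac{1+x}{1+y}+\frac{1-x}2\ln\frac{1-x}{1-y},
\]
with $F_\infty(y)=\ln(1+y)$. Define two functions on $[0,1]$ by
\begin{equation}\label{AB}
A(x)=\min_{0\le y\le1}\big\{D(x\|y)+\la F_p(y)\big\},\qquad
B(x)=\min_{0\le y\le1}\big\{D(x\|y)+F_q(\rho y)\big\},
\end{equation}
and set
\begin{equation}\label{Psi}
\kappa(c)=\sup\,(B-cA),\qquad \Psi(a)=\min_{0\le c\le1}\big\{ca+\kappa(c)\big\}.
\end{equation}
Thus $\Psi$ is the least concave nondecreasing function on $[0,\infty)$, of slope at most $1$, whose graph lies above the curve $(A(x),B(x))$.

\begin{theorem}\label{thm:main}
Let $1\le p\le q\le\infty$, $0\le\la\le1$ and $0\le\e\le1/2$. Every nonnegative function $f$ on $\cube$ with $\E f=1$ satisfies
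\begin{equation}\label{main}
\ln\|f_\e\|_q~\le~n\cdot\Psi\Big(\frac1n\E_{T\sim\la}\ln\|\E(f|T)\|_p\Big).
\end{equation}
The function $\Psi$ cannot be lowered at any point: for each $a\ge0$ there are nonnegative functions $f_n$ on $\cube$ with $\E f_n=1$ such that
\[
\E_{T\sim\la}\ln\|\E(f_n|T)\|_p\le an+o(n)\qquad\text{and}\qquad \ln\|(f_n)_\e\|_q\ge\Psi(a)\,n-o(n).
\]
\end{theorem}

Take $p=q$. If (\ref{sam}) holds for $n=1$, then $B\le A$, so $\Psi(a)\le a$ and (\ref{main}) implies (\ref{sam}) for all $n$. For finite $q$ and every $\la$ above the threshold, (\ref{main}) is stronger than (\ref{sam}) by at least a constant factor (Corollary~\ref{cor:linear}). Below the threshold it gives the exact substitute for (\ref{sam}). For $q\ge2$ and $\la=\la(q,\e)$ there is nothing to gain, since (\ref{sam}) is then tight for subcubes.

The same theorem holds for any channel on a finite alphabet, with any reference measure (Theorem~\ref{thm:general}).

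\begin{remark}
Unlike (\ref{sam}), inequality (\ref{main}) is not governed by functions on a single bit. The point $(A(x),B(x))$ comes from a Hamming sphere of radius about $(1-x)n/2$, and the functions $f_n$ are built from products of spheres and constants. Spheres and constants play a similar role in \cite{KS,LS}. To obtain a statement suitable for induction, we pass to an inequality for two functions (Theorem~\ref{thm:two}). The induction uses the inequalities of Minkowski and H\"older, as in \cite{Sam20,AHO}. The new step is to choose a weight on the current coordinate by means of Lozanovskii's factorization \cite{Loz}.
\end{remark}

\begin{remark}
The theorem is false without the assumption $p\le q$. Let $q=2$, $p=\infty$, $\rho>0$ and $\la=\rho^2/(2\ln2)$. Then $F_2(\rho y)\le\rho^2y/2\le\la F_\infty(y)$, so $\Psi(a)\le a$. But for $f=1+(-1)^{x_1+\dots+x_n}$ we have $\ln\|f_\e\|_2=\frac12\ln(1+\rho^{2n})$, which for large $n$ exceeds $\E_{T\sim\la}\ln\|\E(f|T)\|_\infty=\la^n\ln2$. We do not determine the best bound for $p>q$.
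\end{remark}

\subsection{Applications}

\subsubsection{The optimal dimension-free constant}

Suppose that $p>1$ and $\la>0$, so that $A(x)>0$ for $x>0$, and let
\[
c^*~=~\sup_{0<x\le1}\frac{B(x)}{A(x)}.
\]

\begin{corollary}\label{cor:linear}
Let $1<p\le q\le\infty$ and $0<\la\le1$.
\begin{enumerate}
\item If $c^*\le1$, then for all $n$ and all $f\ge0$ on $\cube$ with $\E f=1$,
\begin{equation}\label{linear}
\ln\|f_\e\|_q~\le~c^*\cdot\E_{T\sim\la}\ln\|\E(f|T)\|_p,
\end{equation}
and no smaller constant has this property.
\item If $c^*>1$, then no finite constant has this property. In fact, $\ln\|f_\e\|_q$ can be of order $n$ while the expectation in (\ref{linear}) is $o(n)$.
\item We have $c^*\le1$ if and only if $F_q(\rho y)\le\la F_p(y)$ on $[0,1]$. If $p<\infty$ and this condition also holds with some $\la_0<\la$ in place of $\la$, then $c^*<1$.
\end{enumerate}
\end{corollary}

For the second norm and small erasure probability $1-\la$, the constant has a closed form.

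\begin{proposition}\label{pro:second}
Let $p=q=2$, $0<\e<1/2$ and $\la\ge1-\e(1-\e)$. Then
\[
c^*~=~\frac{\rho^2}{1+\rho^2}\cdot\frac{1+\la}{\la}.
\]
\end{proposition}

For example, if $\e=1/4$ and $\la=7/8$, then the right hand side of (\ref{sam}) with $q=2$ can be multiplied by $3/7$, and by no smaller number. The best constant for $n=1$ is $\la(2,\e)/\la\approx0.368$, so it does not persist in higher dimensions.

\subsubsection{A hypercontractive form of (\ref{sam})}

One may also keep the constant $1$ and reduce the norm on the right hand side. That this question reduces to $n=1$ follows already from the induction scheme of \cite{AHO}. We solve it in the following range.

\begin{proposition}\label{pro:hyper}
Let $2\le p\le q<\infty$, $q\ge3$ and $0<\la\le1$. The inequality
\[
\ln\|f_\e\|_q~\le~\E_{T\sim\la}\ln\|\E(f|T)\|_p
\]
holds for all $n$ and all nonzero $f\ge0$ on $\cube$ if and only if
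\begin{equation}\label{threshold}
\la~\ge~\frac{q-1}{p-1}\cdot\max\Big\{\rho^2,~\frac pq\,\la(q,\e)\Big\}.
\end{equation}
\end{proposition}

In this range of $p$ and $q$, the case $\la=1$ is the hypercontractive inequality (\ref{hyper}), and the case $p=q$ is (\ref{sam}) with the optimal parameter (\ref{lq}). Either term in the maximum can be the larger one. For $p=2$ and $q=4$ the condition reads $\la\ge\max\{3\rho^2,\frac12\log_2(1+6\rho^2+\rho^4)\}$.

\subsubsection{Fourier weights and nonlinear codes}

Let $\widehat f$ denote the Walsh--Fourier transform of $f$.

\begin{corollary}\label{cor:level}
Let $3/4<\la\le1$, let $f\ge0$ with $\E f=1$, and put $\Delta=(1+1/\la)\E_{T\sim\la}\ln\|\E(f|T)\|_2^2$. For $0\le z\le4\la-3$ and for integers $1\le k\le(4\la-3)\Delta$,
\[
\sum_Sz^{|S|}\widehat f(S)^2\le\exp\Big(\frac{z\Delta}{1+z}\Big),\qquad
\sum_{|S|\le k}\widehat f(S)^2\le\Big(\frac{e\Delta}k\Big)^k.
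\]
\end{corollary}

Let $C\subseteq\cube$ be any code and $f=\frac{2^n}{|C|}1_C$. The numbers $b_i=\sum_{|S|=i}\widehat f(S)^2$ form the dual distance distribution of $C$. Also, $\|\E(f|T)\|_2^2=2^{|T|}L(T)/|C|$, where $L(T)$ is the mean number of codewords which agree with a random codeword on $T$. So the corollary bounds the $b_i$ by the list size on the erasure channel. For $\la=1$ the second bound is the level-$k$ inequality \cite[Section~9.5]{OD}.

Inequality (\ref{sam}) at the same $\la$ gives $\sum_ib_iz^i\le\exp\big(\la\Delta/(1+\la)\big)$, which is weaker because $z\le\la$. For linear codes one can do better with (\ref{sam}), using the convexity of $\Delta\la/(1+\la)$ in $\la$. Corollary~\ref{cor:level} needs no linearity.

\medskip
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. The applications are proved in Section~\ref{sec:rest}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

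We work with a general channel. Let $\Omega$ and $\Omega'$ be finite sets with probability measures of full support, and let $\mu$ be the measure on $\Omega$. Let $W$ be a linear map from functions on $\Omega$ to functions on $\Omega'$ which preserves nonnegativity, constants and expectations. Equivalently, $W$ takes the density of the input of a channel, relative to $\mu$, to the density of its output, relative to the image of $\mu$. We write $W^*$ for the adjoint of $W$, $W_n$ for $W^{\otimes n}$, and $q'$ for the exponent conjugate to $q$. Powers of $\Omega$ and $\Omega'$ carry the product measures.

Fix $1\le p\le q\le\infty$ and $0\le\la\le1$. For a nonzero function $g\ge0$ on $\Omega^n$ let
\[
N(g)~=~\exp\Big(\E_{T\sim\la}\ln\|\E(g|T)\|_p\Big).
\]
This functional is continuous, monotone, homogeneous of degree $1$, and multiplicative on tensor products. For $n=1$ it equals $\|g\|_p^\la\|g\|_1^{1-\la}$.

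A \emph{density} is a function $\nu\ge0$ on $\Omega$ with $\E\nu=1$. Expectations of the form $\E\nu\ln(\cdot)$ are taken over the support of $\nu$. Let
\[
A(\nu)=\inf_{g>0}\Big\{\E\nu\ln\frac\nu g+\ln N(g)\Big\},\qquad
B(\nu)=\inf_{g>0}\Big\{\E\nu\ln\frac\nu g+\ln\|Wg\|_q\Big\},
\]
where $g$ ranges over the positive functions on $\Omega$. Both quantities are nonnegative by Jensen's inequality, and bounded above (take $g=1$). Define $\kappa$ and $\Psi$ by (\ref{Psi}), with the supremum taken over densities.

\begin{theorem}\label{thm:general}
Both claims of Theorem~\ref{thm:main} hold with $\Omega^n$ in place of $\cube$ and $W_nf$ in place of $f_\e$.
\end{theorem}

This includes Theorem~\ref{thm:main}. Indeed, let $\Omega=\Omega'=\{0,1\}$ with the uniform measure, and let $W$ be the noise operator. By symmetry we may take $\nu=(1+x,1-x)$ with $x\ge0$, and by homogeneity $g=(1+y,1-y)$. Replacing $y$ by $|y|$ does not increase the expressions being minimized, so we arrive at (\ref{AB}).

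The upper bound will follow from an inequality for two functions.

\begin{theorem}\label{thm:two}
Let $0\le c\le1$. For all positive functions $g,h$ on $\Omega^n$,
\begin{equation}\label{two}
\big\|W_n\big(g^ch^{1-c}\big)\big\|_q~\le~e^{n\kappa(c)}\,N(g)^c\,(\E h)^{1-c}.
\end{equation}
\end{theorem}

The lower bound rests on the next proposition. Call a pair $(a,b)\in\mathbb R^2$ \emph{attainable} if there are nonzero functions $f_n\ge0$ on $\Omega^n$, $n=1,2,\dots$, with
\[
\E f_n\le1,\qquad\limsup_n\frac1n\ln N(f_n)\le a,\qquad\liminf_n\frac1n\ln\|W_nf_n\|_q\ge b.
\]

\begin{proposition}\label{pro:types}
For every density $\nu$, the pair $(A(\nu),B(\nu))$ is attainable.
\end{proposition}

We first deduce Theorem~\ref{thm:general} from these two statements.

Let $f\ge0$ with $\E f=1$. Taking $g=h=f+\delta$ in (\ref{two}) and letting $\delta\to0$ gives $\ln\|W_nf\|_q\le c\ln N(f)+n\kappa(c)$. Minimizing over $c$ proves the first claim.

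For the second claim, let $\mathcal R$ be the set of attainable pairs. It is closed, by a diagonal argument. It is convex, since we may take tensor products of functions on $\lfloor\theta n\rfloor$ and $n-\lfloor\theta n\rfloor$ coordinates. For $t\ge0$, it is mapped into itself by the translations $(t,0)$, $(0,-t)$ and $(-t,-t)$. For the last of these, multiply $f_n$ by $e^{-tn}$.

Suppose that $(a,\Psi(a))\notin\mathcal R$ for some $a\ge0$. Then there is $(\alpha,\beta)\ne(0,0)$ with
\[
\sup_{(a',b')\in\mathcal R}(\beta b'-\alpha a')~<~\beta\Psi(a)-\alpha a.
\]
The three translations force $0\le\alpha\le\beta$. So we may assume that $\beta=1$ and $\alpha=c\in[0,1]$. By Proposition~\ref{pro:types} the supremum is at least $\kappa(c)$. Hence $ca+\kappa(c)<\Psi(a)$, contrary to the definition of $\Psi$.

Thus $(a,\Psi(a))$ is attained by some sequence $f_n$, and it remains to correct the means. Put $\tilde f_n=f_n+1-\E f_n$. Then $\E\tilde f_n=1$ and $\|W_n\tilde f_n\|_q\ge\|W_nf_n\|_q$. Let $Z(T)=\ln\|\E(f_n|T)\|_p$ and $\ell=\ln(1/\min_\omega\mu(\omega))$. We have $\E(f_n|T\cup\{i\})\le e^\ell\E(f_n|T)$ pointwise, and conditional expectation contracts $\ell_p$. Therefore
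\[
0~\le~Z(T\cup\{i\})-Z(T)~\le~\ell.
\]
By the Efron--Stein inequality \cite[Theorem~3.1]{BLM}, the variance of $Z$ is at most $n\ell^2$. It follows that
\[
\ln N(\tilde f_n)~\le~\E_T\ln\big(1+e^{Z(T)}\big)~\le~\ln2+\max\{0,\E Z\}+\ell\sqrt n~\le~an+o(n).
\]
This proves the second claim.\eprf

Both remaining proofs use the finite-dimensional form of Lozanovskii's factorization theorem \cite{Loz}. We include the standard argument.

\begin{lemma}\label{lem:factor}
Let $\mathcal K$ be a compact convex set of nonnegative functions on $\Omega$ which contains a positive function. Every density $\nu$ can be written as $\nu=G\xi$, where $G\in\mathcal K$, $\xi\ge0$, and $\E\xi u\le1$ for all $u\in\mathcal K$.
\end{lemma}

\prf Choose $G\in\mathcal K$ maximizing $\E\nu\ln G$. The maximum is finite, so $G>0$ on the support of $\nu$. Let $\xi=\nu/G$ on this support and $\xi=0$ elsewhere. For $u\in\mathcal K$, the derivative at $G$ in the direction $u-G$ equals $\E\xi u-1$, and it cannot be positive.\eprf

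\subsection{Proof of Theorem~\ref{thm:two}}

Write $K=e^{\kappa(c)}$. We begin with one coordinate.

\begin{proposition}\label{pro:one}
Inequality (\ref{two}) holds for $n=1$.
\end{proposition}

Taking this for granted until the next subsection, we argue by induction on $n$. Let $n\ge2$, and assume by homogeneity that $\E h=1$. For $\omega\in\Omega$ define
\[
g_\omega=g(\omega,\cdot),\qquad\bar g=\E_\omega g_\omega,\qquad H(\omega)=\E h(\omega,\cdot),\qquad h_\omega=\frac{h(\omega,\cdot)}{H(\omega)}.
\]
Here $H$ is a positive density on $\Omega$, and each $h_\omega$ has mean $1$ on $\Omega^{n-1}$. Put
\[
U=\big\|\omega\mapsto N(g_\omega)\big\|_p,\qquad V=N(\bar g).
\]

We claim that
\begin{equation}\label{split}
N(g)~\ge~U^\la V^{1-\la}.
\end{equation}
For $T\subseteq\{2,\dots,n\}$ we have $\|\E(g|T)\|_p=\|\E(\bar g|T)\|_p$, while $\|\E(g|T\cup\{1\})\|_p$ is the $\ell_p$ norm of the function $\omega\mapsto\|\E(g_\omega|T)\|_p$. The map $v\mapsto\ln\|e^v\|_p$ is convex, so Jensen's inequality gives $\E_T\ln\|\E(g|T\cup\{1\})\|_p\ge\ln U$. Conditioning on whether the first coordinate is sampled now yields (\ref{split}).

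The functional $N$ need not be convex. On functions of the first coordinate we replace it by the norm
\[
M(u)~=~\frac\la U\|u\|_p+\frac{1-\la}V\|u\|_1,
\]
which depends on $g$. By the inequality of arithmetic and geometric means and by (\ref{split}), every positive $u$ on $\Omega$ satisfies
\[
N(u)~\le~U^\la V^{1-\la}M(u)~\le~N(g)M(u).
\]
Apply Lemma~\ref{lem:factor} to the density $H$ and the set $\{u\ge0:M(u)\le1\}$. We get positive functions $G$ and $\xi$ with
\[
H=G\xi,\qquad M(G)\le1,\qquad\E\xi u\le M(u)\quad\text{for all }u\ge0.
\]
Since $\xi^{1-c}u=u^c(\xi u)^{1-c}$, Proposition~\ref{pro:one} for the pair $(u,\xi u)$ gives
\begin{equation}\label{weighted}
\big\|W(\xi^{1-c}u)\big\|_q~\le~K\,N(u)^c(\E\xi u)^{1-c}~\le~K\,N(g)^c\,M(u)
\end{equation}
for every positive $u$ on $\Omega$.

Let $k_\omega=W_{n-1}(g_\omega^ch_\omega^{1-c})$. For $z\in(\Omega')^{n-1}$ put $u_z(\omega)=G(\omega)^{1-c}k_\omega(z)$. As a function of the first output coordinate,
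\[
W_n(g^ch^{1-c})(\cdot,z)~=~W\big(\omega\mapsto H(\omega)^{1-c}k_\omega(z)\big)~=~W(\xi^{1-c}u_z).
\]
Use (\ref{weighted}) for each $z$, and take the $\ell_q$ norm in $z$. By the triangle inequality,
\begin{equation}\label{twoterms}
\big\|W_n(g^ch^{1-c})\big\|_q~\le~K\,N(g)^c\left(\frac\la U\Big\|z\mapsto\|u_z\|_p\Big\|_q+\frac{1-\la}V\Big\|z\mapsto\|u_z\|_1\Big\|_q\right).
\end{equation}

Consider the first term. Since $p\le q$, Minkowski's inequality allows us to exchange the two norms. The induction hypothesis gives $\|k_\omega\|_q\le K^{n-1}N(g_\omega)^c$. Hence, using H\"older's inequality in the last step,
\[
\Big\|z\mapsto\|u_z\|_p\Big\|_q\le\Big\|\omega\mapsto G(\omega)^{1-c}\|k_\omega\|_q\Big\|_p\le K^{n-1}\Big\|\omega\mapsto G(\omega)^{1-c}N(g_\omega)^c\Big\|_p\le K^{n-1}\|G\|_p^{1-c}U^c.
\]

For the second term, let $\bar h=\E_\omega G(\omega)h_\omega$, a function on $\Omega^{n-1}$ of mean $\|G\|_1$. By H\"older's inequality in $\omega$ and the positivity of $W_{n-1}$,
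\[
\|u_z\|_1~=~W_{n-1}\Big(\E_\omega g_\omega^c\big(G(\omega)h_\omega\big)^{1-c}\Big)(z)~\le~W_{n-1}\big(\bar g^{\,c}\,\bar h^{1-c}\big)(z).
\]
By the induction hypothesis, the $\ell_q$ norm of the last function is at most $K^{n-1}\|G\|_1^{1-c}V^c$.

So the bracket in (\ref{twoterms}) is at most
\[
K^{n-1}\left(\la\Big(\frac{\|G\|_p}U\Big)^{1-c}+(1-\la)\Big(\frac{\|G\|_1}V\Big)^{1-c}\right)~\le~K^{n-1}M(G)^{1-c}~\le~K^{n-1},
\]
by the concavity of $t\mapsto t^{1-c}$. This completes the induction.\eprf

\subsection{Proof of Proposition~\ref{pro:one}}

The argument is an instance of the usual duality between norm inequalities and entropy inequalities; compare \cite{CCE,Yu}.

Let $f=g^ch^{1-c}$. Choose $\varphi\ge0$ with $\|\varphi\|_{q'}=1$ and $\E\varphi\,Wf=\|Wf\|_q$. Then $\nu=f\cdot W^*\varphi/\|Wf\|_q$ is a density. For any positive $u$, the inequalities of H\"older and Jensen give
\[
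\ln\|Wu\|_q~\ge~\ln\E u\,W^*\varphi~=~\ln\|Wf\|_q+\ln\E\nu\frac uf~\ge~\ln\|Wf\|_q+\E\nu\ln\frac uf.
\]
Adding $\E\nu\ln(\nu/u)$ and taking the infimum over $u$, we get
\[
B(\nu)~\ge~\ln\|Wf\|_q+\E\nu\ln\frac\nu f~=~\ln\|Wf\|_q+c\E\nu\ln\frac\nu g+(1-c)\E\nu\ln\frac\nu h.
\]
By the definition of $A$, we have $\E\nu\ln(\nu/g)\ge A(\nu)-\ln N(g)$. By Jensen's inequality, $\E\nu\ln(\nu/h)\ge-\ln\E h$. Therefore
\[
\ln\|Wf\|_q~\le~B(\nu)-cA(\nu)+c\ln N(g)+(1-c)\ln\E h,
\]
and $B(\nu)-cA(\nu)\le\kappa(c)$.\eprf

\subsection{Proof of Proposition~\ref{pro:types}}

For large $n$, choose densities $\nu_n\to\nu$, with the same support as $\nu$, such that all the numbers $n\mu(\omega)\nu_n(\omega)$ are integers. Let $S_n\subseteq\Omega^n$ be the set of words in which each letter $\omega$ occurs $n\mu(\omega)\nu_n(\omega)$ times. On the boolean cube this is a Hamming sphere. Let $f_n=1_{S_n}/\mu^n(S_n)$, so that $\E f_n=1$. We use the standard estimate \cite[Theorem~11.1.4]{CT}
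\[
\mu^n(S_n)~\ge~(n+1)^{-|\Omega|}\exp\big(-n\E\nu_n\ln\nu_n\big).
\]

For a positive function $g$ on $\Omega$, the function $g^{\otimes n}$ equals $\exp(n\E\nu_n\ln g)$ on $S_n$. Hence, pointwise,
\[
f_n~\le~(n+1)^{|\Omega|}\exp\Big(n\E\nu_n\ln\frac{\nu_n}g\Big)\,g^{\otimes n}.
\]
Since $N$ is monotone and $N(g^{\otimes n})=N(g)^n$, it follows that $\limsup\frac1n\ln N(f_n)\le\E\nu\ln(\nu/g)+\ln N(g)$. As $g$ was arbitrary, this upper limit is at most $A(\nu)$.

Next, apply Lemma~\ref{lem:factor} to $\mathcal K=\{W^*\varphi:\varphi\ge0,\ \|\varphi\|_{q'}\le1\}$, which contains $W^*1=1$. We obtain $\nu=G\xi$ with $G=W^*\varphi\in\mathcal K$. By duality, the condition on $\xi$ says that $\|W\xi\|_q\le1$. Using $g=\xi+\delta$ in the definition of $B$ and letting $\delta\to0$ gives $B(\nu)\le\E\nu\ln G$. On the other hand,
\[
\|W_nf_n\|_q~\ge~\E\varphi^{\otimes n}\,W_nf_n~=~\E G^{\otimes n}f_n~=~\exp\big(n\E\nu_n\ln G\big).
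\]
Thus $\liminf\frac1n\ln\|W_nf_n\|_q\ge B(\nu)$.\eprf

\section{Remaining proofs}\label{sec:rest}

We return to the boolean cube. It helps to write the minimum defining $A$ or $B$ in hyperbolic coordinates. Let $\Phi(y)$ stand for $\la F_p(y)$ or for $F_q(\rho y)$. If $y=\tanh u$, then
\begin{equation}\label{legendre}
D(x\|y)+\Phi(y)=D(x\|0)-xu+\Lambda(u),\qquad\text{where }\ \Lambda(u)=\ln\cosh u+\Phi(\tanh u).
\end{equation}
For $\Phi=\la F_p$ with $p<\infty$, we have $\Lambda(u)=(1-\la)\ln\cosh u+\frac\la p\ln\cosh pu$.

\subsection*{Proof of Corollary~\ref{cor:linear}}

If $c^*\le1$, then $\kappa(c^*)\le0$, so $\Psi(a)\le c^*a$ and (\ref{linear}) follows. If (\ref{linear}) holds with a constant $c\ge0$, then Proposition~\ref{pro:types}, whose functions have mean $1$, gives $B\le cA$. So $c\ge c^*$.

If $c^*>1$, then $\kappa(1)>0$. Since $A\ge0$, we have $\Psi(0)=\kappa(1)$. The second claim is now the case $a=0$ of the tightness in Theorem~\ref{thm:main}.

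For the third claim, if $c^*\le1$, then (\ref{linear}) with $n=1$ gives $F_q(\rho y)\le\la F_p(y)$. Conversely, suppose that $F_q(\rho y)\le\la_0F_p(y)$ on $[0,1]$ for some $\la_0\le\la$. Let $y$ be the minimizer in the definition of $A(x)$. Using the same $y$ for $B(x)$ gives
\[
B(x)~\le~A(x)-(\la-\la_0)F_p(y).
\]
In particular $c^*\le1$. Now let $p<\infty$. If $x<1$, then (\ref{legendre}) shows that $x=(1-\la)\tanh u+\la\tanh pu\le py$. If $x=1$, then $x\le py$ also holds, since the expression in (\ref{legendre}) is decreasing in $u$ and so $y=1$. There is $\delta=\delta(p)>0$ with $F_p(y)\ge\delta y^2$ on $[0,1]$, and $A(x)\le D(x\|0)\le x^2$. Hence $F_p(y)\ge\delta A(x)/p^2$, and $c^*\le1-(\la-\la_0)\delta/p^2$.\eprf

\subsection*{Proof of Proposition~\ref{pro:second}}

Put $z=\rho^2$, $\eta=1-\la$ and $\gamma=(1-z)/(1+z)$. The hypothesis says that $4\eta\le1-z$. Consequently $\eta\le1/4$ and $\gamma\ge2\eta/(1-2\eta)$.

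Let $x=\tanh s$ with $s>0$. For both choices of $\Phi$, the function $\Lambda$ in (\ref{legendre}) has $\Lambda''>0$, and $\Lambda'$ maps $[0,\infty)$ onto $[0,1)$. The minimum is attained where $x=\Lambda'(u)=y+(1-y^2)\Phi'(y)$. Its derivative with respect to $x$ is $v=s-u$, and
\[
\tanh v~=~\frac{x-y}{1-xy}~=~\frac{\Phi'(y)}{1-y\Phi'(y)}.
\]
Write $v_A=A'(x)$ and $v_B=B'(x)$. We compare their derivatives with respect to $s$.

For $B$, we get $\tanh v_B=z\tanh(s-v_B)$, that is, $2v_B=s-\arsinh(\gamma\sinh s)$. Let $S=\sqrt{1+\gamma^2\sinh^2s}\,/\cosh s$. Then
\[
\frac{dv_B}{ds}=\frac12\Big(1-\frac\gamma S\Big)=\frac z{1+z}\cdot\frac1{1+R_B},\qquad
R_B=\frac{\gamma(1-S)}{S-\gamma}=\gamma\sinh^2s\cdot\frac{S+\gamma}{1+S}.
\]

From now on $y=\tanh u$ denotes the minimizer for $A$. Let $w=y^2$ and $\theta=\tanh v_A=\la y/(1+\eta w)$. Differentiating,
\[
\frac{dv_A}{du}=\frac{\la(1-w)(1-\eta w)}{(1+\eta w)^2-\la^2w}.
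\]
Since $s=u+v_A$, this gives
\[
\frac{dv_A}{ds}=\frac\la{1+\la}\cdot\frac1{1+R_A},\qquad
R_A=\eta\sinh^2u\cdot\frac{4+\la-\la w}{(1+\la)(1-\eta w)}.
\]

We claim that $R_A\le4\eta\sinh^2u\le R_B$. The first inequality holds because $(4+\la)/(1+\la)\le19/7$ and $1/(1-\eta w)\le4/3$.

For the second, note that $1-2\eta\le\theta/y\le1$. The upper bound gives $s\le2u$, so $S\ge1/\cosh2u=(1-w)/(1+w)$. The lower bound gives $\theta^2\ge(1-4\eta)w$. Using also $\gamma\ge2\eta$, we get
\[
\frac{S+\gamma}{1+S}=1-\frac{1-\gamma}{1+S}\ge\frac{1-w+\gamma(1+w)}2\ge\frac{1-w+4\eta w}2\ge\frac{1-\theta^2}2.
\]
The addition formula for $\sinh(u+v_A)$ gives
\[
(1-\theta^2)\sinh^2s=(1+\theta/y)^2\sinh^2u\ge4(1-\eta)^2\sinh^2u.
\]
Therefore $R_B\ge2\gamma(1-\eta)^2\sinh^2u\ge4\eta\sinh^2u$, as claimed.

Let $c=z(1+\la)/\big(\la(1+z)\big)$. We have shown that $dv_B/ds\le c\,dv_A/ds$. All of $A,B,v_A,v_B$ vanish at $x=0$, so integrating twice gives $B\le cA$ on $[0,1)$. This extends to $x=1$, since by (\ref{legendre}) each of $A,B$ is $D(x\|0)$ minus a finite, convex, lower semicontinuous function on $[0,1]$, and is therefore continuous. Finally, $R_A$ and $R_B$ tend to $0$ as $x\to0$, so $B(x)/A(x)\to c$. Hence $c^*=c$.\eprf

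\subsection*{Proof of Proposition~\ref{pro:hyper}}

By homogeneity and Corollary~\ref{cor:linear}, the inequality holds for all $n$ if and only if
\[
\phi(y)~:=~\la F_p(y)-F_q(\rho y)~\ge~0\qquad\text{on }[0,1].
\]
We have $F_p(y)=\frac{p-1}2y^2+O(y^4)$, $F_p(1)=\frac{p-1}p\ln2$ and $F_q(\rho)=\frac{q-1}q\la(q,\e)\ln2$. So (\ref{threshold}) consists of the two conditions $\phi''(0)\ge0$ and $\phi(1)\ge0$, and it is necessary.

For sufficiency we need a lemma. For positive arguments, put
\[
\tau(x)=x\coth x,\qquad\sigma(x)=\frac{\sinh x}x,\qquad P(s,u)=\frac{\tau(s)}{\tau(u)},\qquad Q(s,u)=\frac{\sigma(2u)}{\sigma(2s)}.
\]

\begin{lemma}\label{lem:hyp}
If $0<v\le u\le s$ and $t\ge2v$, then
\[
\max\Big\{1,\frac{P(t,v)}{P(s,u)}\Big\}\cdot\big(1+Q(t,v)\big)~\ge~1+Q(s,u).
\]
\end{lemma}

The lemma is proved below. Assume (\ref{threshold}), and assume that $\rho>0$, the case $\rho=0$ being trivial. For $0<y<1$ let
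\[
u=\artanh y,\qquad v=\artanh(\rho y),\qquad s=(p-1)u,\qquad t=(q-1)v.
\]
Since $p\ge2$ and $q\ge3$, these satisfy the hypotheses of the lemma. We have $1/F_p'(y)=y+\coth s$ and $1/F_q'(\rho y)=\rho y+\coth t$. Hence $\phi'(y)$ has the sign of $\psi(y)-(1-\la)\rho$, where
\[
\psi(y)~=~\frac{\la\coth t-\rho\coth s}y.
\]
A direct computation gives $y\frac d{dy}\coth s=-Q(s,u)\coth s$ and $y\frac d{dy}\coth t=-Q(t,v)\coth t$. Thus, with $r=\la\coth t/(\rho\coth s)$,
\[
y^2\psi'(y)~=~\rho\coth s\cdot\Big(1+Q(s,u)-r\big(1+Q(t,v)\big)\Big).
\]
Since $(q-1)\rho^2\le\la(p-1)$,
\[
\frac{P(t,v)}{P(s,u)}~=~\frac{(q-1)\rho\coth t}{(p-1)\coth s}~\le~r.
\]
Wherever $\psi>0$ we also have $r>1$, and then the lemma gives $\psi'\le0$.

It follows that if $\psi(y_1)>0$, then $\psi\ge\psi(y_1)$ on all of $(0,y_1]$. So the set where $\phi'>0$ is an initial segment of $(0,1)$, possibly empty. The minimum of $\phi$ on $[0,1]$ is therefore attained at an endpoint, and $\phi(0)=0\le\phi(1)$.\eprf

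\subsection*{Proof of Lemma~\ref{lem:hyp}}

We use the following fact twice. If two power series have the same positive-coefficient support, and the ratio of their coefficients is strictly increasing, then their quotient is strictly increasing for $x>0$.

The function $\tau$ is increasing and unbounded, so there is $s'\ge v$ with $P(s',v)=P(s,u)$. We first show that
\begin{equation}\label{Qcompare}
Q(s',v)~\ge~Q(s,u).
\end{equation}
The derivative of $\ln\sigma(2x)$ with respect to $\ln\tau(x)$ is
\[
\frac{2x\cosh2x-\sinh2x}{\sinh2x-2x}.
\]
The coefficients of $x^{2j+1}$, $j\ge1$, have ratio $2j$, so this derivative is increasing. Thus $\ln\sigma(2x)$ is a convex function of $\ln\tau(x)$. The intervals $[\ln\tau(v),\ln\tau(s')]$ and $[\ln\tau(u),\ln\tau(s)]$ have the same length, and the first starts no later than the second. So the increment of $\ln\sigma(2x)$ over the first is no larger, which is (\ref{Qcompare}).

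If $t\le s'$, then $Q(t,v)\ge Q(s',v)$, and the lemma follows. Suppose that $t>s'$. By (\ref{Qcompare}) it suffices to show that $L(t)\ge L(s')$, where
\[
L(x)~=~P(x,v)\big(1+Q(x,v)\big)~=~\frac1{\tau(v)}\Big(\tau(x)+\frac{\sigma(2v)}{\sigma(x)^2}\Big).
\]
Here we used the identity $\tau(x)\sigma(x)^2=\sigma(2x)$. Differentiating,
\[
x\,\tau(v)\,\sigma(x)^2L'(x)~=~2\big(\tau(x)-1\big)\big(\Theta(x)-\sigma(2v)\big),
\]
where
\[
\Theta(x)~=~\frac{\sigma(2x)-1}{2(\tau(x)-1)}~=~\frac{\sigma(x)}4\cdot\frac{\sinh2x-2x}{x\cosh x-\sinh x}.
\]
In the last quotient the coefficients of $x^{2j+1}$, $j\ge1$, have ratio $4^j/j$. So $\Theta$ is strictly increasing.

Now $L(v)=2$, and $L(2v)=1+\tanh^2v+\cosh^{-2}v=2$. Hence $L'$ vanishes at a point of $(v,2v)$, is negative before this point, and is positive after it. So $L\le2$ on $[v,2v]$, and $L$ increases from the value $2$ on $[2v,\infty)$. Since $s'\ge v$ and $t\ge\max\{s',2v\}$, we conclude that $L(t)\ge L(s')$.\eprf

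\subsection*{Proof of Corollary~\ref{cor:level}}

By continuity we may assume that $0<z<1$. Choose $\e$ with $\rho^2=z$. The condition $z\le4\la-3$ is the same as $\la\ge1-\e(1-\e)$. It implies $z\le\la$, so the constant in Proposition~\ref{pro:second} is at most $1$. Since $\|f_\e\|_2^2=\sum_Sz^{|S|}\widehat f(S)^2$, the first bound is (\ref{linear}). For the second, take $z=k/\Delta$. Then
\[
\sum_{|S|\le k}\widehat f(S)^2~\le~z^{-k}e^{z\Delta}~=~\Big(\frac{e\Delta}k\Big)^k.
\]
\eprf

\end{document}
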